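\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ttt}{\mathbf{t}}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\title{Numerators of mixed Segre zeta functions and the Lorentzian property}
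\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\zeta$ be the mixed Segre zeta function of a sequence of homogeneous ideals. Cid-Ruiz proved that the homogenized numerator of $1-\zeta$ becomes Lorentzian after its coefficients are divided by factorials. We show that this division is unnecessary: the numerator itself, homogenized to the degree of the denominator, is Lorentzian, and this degree is optimal. We also prove that the coefficients satisfy multivariate Newton inequalities with the best possible constants. Finally, we establish a sharp log-concavity property of the function $1-\zeta$ that involves no choice of generators.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and nonzero proper homogeneous ideals $I_1,\ldots,I_m$ of $R=\kk[x_0,\ldots,x_n]$. For each $N\ge n$ these ideals cut out $m$ subschemes of $\PP^N_\kk$, to which Kleiman and Thorup \cite{KT} attach a mixed Segre class of each type $\beta\in\NN^m$. For large $N$ the degree of this class does not depend on $N$. The generating series of these degrees is the \emph{mixed Segre zeta function} $\zeta_{I_1,\ldots,I_m}(t_1,\ldots,t_m)$ of Cid-Ruiz \cite{CR}; the case $m=1$ is due to Aluffi \cite{Alu17}.

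Suppose that $I_i$ is generated by $r_i+1$ nonzero forms, of degrees $d_{i,0},\ldots,d_{i,r_i}$. By \cite[Theorem A]{CR}, there is a polynomial $Q(\ttt)=\sum_\alpha Q_\alpha\ttt^\alpha$ with
\begin{equation}\label{eq_Q}
1-\zeta_{I_1,\ldots,I_m}(\ttt)\;=\;\frac{Q(\ttt)}{\prod_{i=1}^m\prod_{j=0}^{r_i}(1+d_{i,j}t_i)}.
\end{equation}
For algebraically closed $\kk$, \cite[Theorem B]{CR} says that the homogenization of $Q$ is \emph{denormalized} Lorentzian: it becomes Lorentzian, in the sense of Br\"and\'en and Huh \cite{BH}, after each monomial is divided by the factorials of its exponents. For $m=1$ this is the log-concavity of the coefficients of $Q$, proved by Aluffi \cite{Alu24}. Our main result removes the factorials.

\begin{headthm}[Theorem \ref{thm_Lor}]\label{thmA}
Over any field, the polynomial
$$
t_0^{\delta}\,Q(t_1/t_0,\ldots,t_m/t_0)
$$
is Lorentzian for every integer $\delta\ge\sum_{i=1}^m(r_i+1)$. For each choice of $r_1,\ldots,r_m\ge2$, there are ideals for which it is not Lorentzian for any smaller $\delta$.
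\end{headthm}

The threshold is the degree of the denominator in \eqref{eq_Q}. Normalization and differentiation preserve Lorentzian polynomials, so Theorem \ref{thmA} implies \cite[Theorem B]{CR}. It also shows that the restriction of $Q$ to any ray of $\RR^m_{\ge0}$ issuing from the origin has ultra log-concave coefficients of order $\delta$.

One can instead keep the normalization and ask how far the coefficients of $Q$ may be reweighted. Our second result answers this completely for product weights. The theorem of Cid-Ruiz is the case $w_i\equiv1$.

\begin{headthm}[Theorem \ref{thm_Newton}]\label{thmB}
Fix $r_1,\ldots,r_m\ge0$ and functions $w_i:\{0,\ldots,r_i\}\to\RR_{>0}$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] For all $n$ and all ideals $I_i\subset R$ given by $r_i+1$ generators, the homogenization of $\sum_\alpha w_1(\alpha_1)\cdots w_m(\alpha_m)\,Q_\alpha\ttt^\alpha$ is denormalized Lorentzian.
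\item[\rm(b)] For each $i$, the sequence $\binom{r_i+1}{k}w_i(k)$, $0\le k\le r_i$, is log-concave.
\end{enumerate}
In particular, one may divide $Q_\alpha$ by $\binom{r_1+1}{\alpha_1}\cdots\binom{r_m+1}{\alpha_m}$.
\end{headthm}

Thus the numerator in \eqref{eq_Q} obeys the same Newton inequalities as the denominator, although it need not be real-rooted even when $m=1$.

The proof in \cite{CR} writes $Q$ in terms of Chern classes of globally generated bundles. Related Hodge index, Lorentzian and volume polynomial theorems for ample, nef and globally generated bundles are proved in \cite{RT}, \cite{LZ} and \cite{ND}, respectively. No statement about all such bundles can give Theorem \ref{thmA}: the Chern polynomial $1+t+t^2$ of $T_{\PP^2}(-1)$ has no Lorentzian homogenization.

We deduce Theorems \ref{thmA} and \ref{thmB} from one quadratic inequality (Theorem \ref{thm_main}). To prove it, we expand $Q$ in terms of polar varieties, that is, residual intersections of generic elements of the ideals. This is a classical way to compute Segre classes \cite{vG,GG}, and the use of the Hodge index theorem for the resulting degrees appears in the work of Huh \cite{Huh}. Each polar variety carries a quadratic form with at most one positive eigenvalue. The new step is Proposition \ref{prop_chain}, which adds up these forms while keeping track of how much one diagonal entry can be increased without creating a second positive eigenvalue.

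\smallskip

The polynomial $Q$ depends on the chosen generators, and Theorem \ref{thmA} becomes false if the fraction \eqref{eq_Q} is put in lowest terms and $\delta$ is taken to be the degree of the new denominator (Example \ref{ex_lowest}). There is, however, an intrinsic statement about the function itself.

\begin{headthm}[Theorem \ref{thm_function}]\label{thmC}
Let $a_i$ be the least degree of a nonzero form in $I_i$. Then $1-\zeta_{I_1,\ldots,I_m}$ is positive on $\RR^m_{\ge0}$, and its logarithm is a concave function of the variables $u_i=\log(1+a_it_i)$. For principal ideals this function is linear.
\end{headthm}

We do not determine the least admissible $\delta$ when some $r_i\le1$, and we do not know whether the polynomial in Theorem \ref{thmA} is always a volume polynomial.

\medskip
\noindent\textbf{Outline.}
Section \ref{sect_prelim} collects the known results that we use. Polar varieties are treated in Section \ref{sect_polar}, and the linear algebra in Section \ref{sect_chains}. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sect_Lor}, and Theorem \ref{thmC} in Section \ref{sect_function}. The examples in Section \ref{sect_examples} show that the results are sharp.

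\section{Preliminaries}\label{sect_prelim}

This section fixes notation and states the results we quote. We order $\NN^m$ componentwise, and write $\ee_i$ for its standard basis vectors, $\mathbf 1=(1,\ldots,1)$ and $|\alpha|=\sum_i\alpha_i$. The $k$-th elementary symmetric polynomial is denoted by $\sigma_k$. It is $1$ for $k=0$, and it is zero if $k$ is negative or exceeds the number of variables.

\begin{chunk}[Hyperbolic forms]\label{ch_hyp}
We use the same letter for a symmetric bilinear form on a finite-dimensional real vector space and for its quadratic form, so $\Phi(v)=\Phi(v,v)$. We call $\Phi$ \emph{hyperbolic} if it has at most one positive eigenvalue, or equivalently if $\Phi\le0$ on a subspace of codimension at most one. If $\Phi$ is hyperbolic, then so are its pull-backs along linear maps and all forms $\Phi'\le\Phi$. We shall use the following fact repeatedly.

\emph{If $\Phi$ is hyperbolic, $\Phi(v)\ge0$ and $\Phi(v,\cdot)\ne0$, then $\Phi\le0$ on $v^\perp$.}

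Indeed, suppose that $w\in v^\perp$ and $\Phi(w)>0$. Then $\Phi$ is negative semidefinite on $w^\perp$, which contains $v$. Since $\Phi(v)\ge0$, the vector $v$ is orthogonal to $w^\perp$. It is also orthogonal to $w$, so $\Phi(v,\cdot)=0$, a contradiction.
\end{chunk}

\begin{chunk}[Lorentzian polynomials; see \cite{BH}]\label{ch_Lor}
A form of degree $\delta$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and all its partial derivatives of order $\delta-2$ are hyperbolic. The only M-convex sets we need are those of the form $\{\gamma\in\NN^{m+1}: |\gamma|=\delta,\ \gamma_i\le r_i\text{ for }1\le i\le m\}$. A form $\sum c_\gamma\ttt^\gamma$ is \emph{denormalized Lorentzian} if its normalization $\sum c_\gamma\ttt^\gamma/\gamma!$ is Lorentzian.

Lorentzian polynomials are log-concave on the positive orthant \cite[Theorem 2.30]{BH}. If $D_1,\ldots,D_l$ are nef divisors on an $s$-dimensional irreducible projective variety over an algebraically closed field, then $\int(\sum t_iD_i)^s$ is Lorentzian \cite[Theorem 4.6]{BH}.
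\end{chunk}

\begin{chunk}[Hodge index theorem]\label{ch_Hodge}
Let $Y$ be an integral projective scheme of dimension $s\ge2$ over a field $K$, and let $H$ be the class of a globally generated line bundle. Then $A\mapsto\int_YA^2H^{s-2}$ is hyperbolic on every finite-dimensional subspace of $\operatorname{Pic}(Y)_\RR$. For algebraically closed $K$ this follows from \ref{ch_Lor}, as every divisor is a difference of ample divisors. In general, the components of $Y_{\overline K}$ are conjugate over $K$, so they all induce the same form on $\operatorname{Pic}(Y)_\RR$.
\end{chunk}

\begin{chunk}[Blow-up formula]\label{ch_blowup}
For $N\ge n$, let $\BB^N$ be the blow-up of $\PP^N_\kk$ along $I_1\cdots I_m$. It is geometrically integral. Write $I_i\OO_{\BB^N}=\OO(-E_i)$, and let $H$ be the pull-back of the hyperplane class. By \cite[Theorem 3.7 and Lemma 5.4]{CR}, the number
$$
\langle X^\beta\rangle\;:=\;\int_{\BB^N}E_1^{\beta_1}\cdots E_m^{\beta_m}H^{N-|\beta|}
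$$
is independent of $N\ge\max(n,|\beta|)$, and $(-1)^{|\beta|}\langle X^\beta\rangle$ is the coefficient of $\ttt^\beta$ in $1-\zeta_{I_1,\ldots,I_m}$. We extend $\langle\,\cdot\,\rangle$ linearly to $\RR[X_1,\ldots,X_m]$, and coefficientwise to power series in $\ttt$. Then $\langle1\rangle=1$ and
\begin{equation}\label{eq_zeta}
1-\zeta_{I_1,\ldots,I_m}(\ttt)\;=\;\Big\langle\prod_{i=1}^m\frac1{1+X_it_i}\Big\rangle .
\end{equation}
\end{chunk}

\section{Polar varieties and a formula for the numerator}\label{sect_polar}

In this section, we write the coefficients of $Q$ as nonnegative combinations of degrees of irreducible varieties.

\begin{setup}\label{setup}
Let $\kk$ be a field. For $1\le i\le m$, let $I_i\subset R$ be generated by nonzero forms $f_{i,0},\ldots,f_{i,r_i}$, numbered so that their degrees satisfy $d_{i,0}\ge\cdots\ge d_{i,r_i}\ge1$. Let $\rr=(r_1,\ldots,r_m)$ and define $Q$ by \eqref{eq_Q}. For $0\le j\le r_i+1$ and $k\ge0$, set
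$$
p_{i,j}\;:=\;\prod_{l<j}(d_{i,l}-X_i),\qquad C_{i,k}\;:=\;\sum_{j=0}^{r_i}\sigma_{k-j}(d_{i,j+1},\ldots,d_{i,r_i})\,p_{i,j}.
$$
For $\beta\le\rr+\mathbf1$, set $p_\beta:=p_{1,\beta_1}\cdots p_{m,\beta_m}$.
\end{setup}

\begin{proposition}\label{prop_polar}
Assume Setup \ref{setup} and let $\beta\le\rr+\mathbf1$.
\begin{enumerate}
\item[\rm(i)] We have $\langle p_\beta\rangle\ge0$, and $\langle p_\beta X_i\rangle\ge0$ for all $i$.
\item[\rm(ii)] If $\langle p_\beta\rangle=0$, then $\langle p_\beta G\rangle=0$ for every polynomial $G$. This is the case whenever $\beta_i=r_i+1$ for some $i$.
\item[\rm(iii)] The form $A\mapsto\langle p_\beta A^2\rangle$ is hyperbolic on the span of $1,X_1,\ldots,X_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $N\ge\max(n,|\beta|+2)$ and put $\BB=\BB^N$. Each $f_{i,j}$ induces a section $\widetilde f_{i,j}$ of $\OO_\BB(d_{i,j}H-E_i)$, and for fixed $i$ these sections have no common zero. Let $\Aff$ be the affine space of tuples $(\xi_{i,j,l})$, indexed by $1\le i\le m$ and $0\le j<\beta_i\le l\le r_i$, where $\xi_{i,j,l}$ is a form on $\PP^N_\kk$ of degree $d_{i,j}-d_{i,l}\ge0$. Let $\mathcal Y\subset\BB\times\Aff$ be the closed subscheme defined by the $|\beta|$ equations
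\begin{equation}\label{eq_polar}
\widetilde f_{i,j}+\sum_{l\ge\beta_i}\xi_{i,j,l}\,\widetilde f_{i,l}\;=\;0\qquad(1\le i\le m,\ 0\le j<\beta_i).
\end{equation}
Let $U\subset\BB$ be the open set where, for every $i$, some $\widetilde f_{i,l}$ with $l\ge\beta_i$ does not vanish. Over a point outside $U$, the equations would force all the $\widetilde f_{i,j}$ to vanish for some $i$. Hence $\mathcal Y\subset U\times\Aff$.

If some $\beta_i=r_i+1$, then $U$ and $\mathcal Y$ are empty. Otherwise $U$ is dense. At each point of $U$, the equations \eqref{eq_polar} are affine-linear in $\xi$ with linearly independent linear parts. So they locally form a regular sequence, and $\mathcal Y\to U$ is a locally trivial bundle of affine spaces. In particular, $\mathcal Y$ is integral and dominates $\BB$.

Let $K=\kk(\Aff)$, and let $Y\subset\BB_K$ be the generic fibre of $\mathcal Y\to\Aff$. Either $Y$ is empty, or it is an integral projective $K$-scheme of dimension $N-|\beta|$, cut out by a regular section and contained in no $E_i$. In both cases, \cite[Proposition 14.1]{Ful} gives
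$$
[Y]=\prod_i\prod_{j<\beta_i}(d_{i,j}H-E_i)\smallfrown[\BB_K].
$$
Therefore
\begin{equation}\label{eq_Y}
\langle p_\beta X^\gamma\rangle\;=\;\int_YE_1^{\gamma_1}\cdots E_m^{\gamma_m}H^{N-|\beta|-|\gamma|}\qquad\text{for }|\gamma|\le N-|\beta|.
\end{equation}
Part (i) follows because $H$ is nef and $E_i|_Y$ is effective. Part (iii) follows from \ref{ch_Hodge}. If $Y$ is nonempty, then it maps birationally onto a subvariety of $\PP^N_K$ of degree $\langle p_\beta\rangle$, and so $\langle p_\beta\rangle>0$. Hence, if $\langle p_\beta\rangle=0$, then $Y$ is empty for every $N$, and (ii) follows from \eqref{eq_Y}.
\end{proof}

\begin{corollary}\label{cor_Q}
For all $\alpha\in\NN^m$, we have $Q_\alpha=\langle C_{1,\alpha_1}\cdots C_{m,\alpha_m}\rangle$. This number is positive if $\alpha\le\rr$, and zero otherwise.
\end{corollary}

\begin{proof}
Iterating the identity $\frac{1+dt}{1+Xt}=1+\frac{(d-X)t}{1+Xt}$ yields
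$$
\frac{\prod_{j=0}^{r_i}(1+d_{i,j}t)}{1+X_it}\;=\;\sum_{j=0}^{r_i}p_{i,j}\,t^j\prod_{l>j}(1+d_{i,l}t)\;+\;\frac{p_{i,r_i+1}\,t^{r_i+1}}{1+X_it}.
$$
The sum over $j$ equals $\sum_kC_{i,k}t^k$. The formula now follows from \eqref{eq_zeta} and Proposition \ref{prop_polar}(ii). We have $C_{i,k}=0$ for $k>r_i$. For $\alpha\le\rr$, the number $Q_\alpha$ is a nonnegative combination of the $\langle p_\beta\rangle$ in which $\langle1\rangle=1$ has a positive coefficient.
\end{proof}

\section{Chains of hyperbolic forms}\label{sect_chains}

This section contains the linear algebra behind our main inequality. A sum of two hyperbolic forms need not be hyperbolic, and the next lemma bounds the failure. Its case $L_1=L_2$ is the quadratic version of a known criterion for sums of log-concave polynomials (see \cite{ALOV}).

\begin{lemma}[Gluing]\label{lem_glue}
Let $\Phi_1,\Phi_2$ be hyperbolic forms on a space $V$, and let $v_1,v_2\in V$. Suppose that $L_i:=\Phi_i(v_i,\cdot)\ne0$ and $A_i:=\Phi_i(v_i)\ge0$ for $i=1,2$, and that $A_1+A_2>0$. Then the form
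$$
\Phi_1+\Phi_2-\frac{(L_1-L_2)^2}{A_1+A_2}
$$
is hyperbolic.
\end{lemma}

\begin{proof}
Let $v$ lie in the kernel of $A_2L_1+A_1L_2$, and put $\tau=(L_1(v)-L_2(v))/(A_1+A_2)$. Then $L_1(v)=A_1\tau$ and $L_2(v)=-A_2\tau$. Applying \ref{ch_hyp} to $v-\tau v_1$ and to $v+\tau v_2$, we obtain $\Phi_i(v)\le A_i\tau^2$ for $i=1,2$. So the displayed form is nonpositive on this kernel.
\end{proof}

We now isolate the properties of the intersection forms of polar varieties that we need.

\begin{definition}
Let $d_0\ge\cdots\ge d_r>0$, and let $h,x$ be vectors in a finite-dimensional real vector space $W$. A \emph{chain of type $(d_0,\ldots,d_r)$} is a sequence of hyperbolic forms $B_0,\ldots,B_r$ on $W$ such that, with $B_{r+1}:=0$ and $g_j:=B_j(h)$, the following hold for $0\le j\le r$:
\begin{enumerate}
\item[(C1)] $B_j(d_jh-x,\cdot)=B_{j+1}(h,\cdot)$;
\item[(C2)] $g_j\ge0$ and $B_j(h,x)\ge0$; moreover, $B_j=0$ if $g_j=0$.
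\end{enumerate}
For such a chain, we set
$$
T_k\;:=\;\sum_{j=0}^r\sigma_{k-j}(d_{j+1},\ldots,d_r)\,B_j\qquad\text{and}\qquad c_k\;:=\;T_k(h).
$$
\end{definition}

Note that $T_k=0$ unless $0\le k\le r$, and that $g_{j+1}\le d_jg_j$. Furthermore, for $k\ge0$ we have
\begin{equation}\label{eq_rel}
T_{k-1}(x,\cdot)+T_k(h,\cdot)\;=\;\sigma_k(d_0,\ldots,d_r)\,B_0(h,\cdot).
\end{equation}
To see this, substitute $B_j(x,\cdot)=d_jB_j(h,\cdot)-B_{j+1}(h,\cdot)$ on the left. For $1\le j\le r$, the coefficient of $B_j(h,\cdot)$ becomes
$$
d_j\sigma_{k-1-j}(d_{j+1},\ldots,d_r)+\sigma_{k-j}(d_{j+1},\ldots,d_r)-\sigma_{k-j}(d_j,\ldots,d_r)\;=\;0,
$$
while for $j=0$ the third term is absent.

The following proposition is the core of the paper.

\begin{proposition}\label{prop_chain}
Consider a chain of type $(d_0,\ldots,d_r)$ with $g_0>0$. Let $0\le k\le r$ and $\nu=r+1-k$. For $\gamma\in\RR$, define a form on $W\oplus\RR$ by
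$$
\Psi_\gamma(w,z)\;:=\;T_k(w)+2z\,T_{k+1}(h,w)+z^2(c_{k+2}+\gamma).
$$
Then $c_k>0$, and $\Psi_\Gamma$ is hyperbolic for
$$
\Gamma\;:=\;\frac{c_{k+2}}{k+1}+\frac{c_{k+1}^2}{\nu\,c_k}.
$$
\end{proposition}

\begin{proof}
We use induction on $k$. Let $T'_l$ and $c'_l$ be attached to the chain $B_1,\ldots,B_r$ of type $(d_1,\ldots,d_r)$; they are zero if $r=0$. Put $s_l=\sigma_l(d_1,\ldots,d_r)$ and $\mu=B_1(h,x)$. By the definition of $T_l$ and by \eqref{eq_rel} for the shorter chain, for $l\ge0$ we have
\begin{equation}\label{eq_primed}
T_l=s_lB_0+T'_{l-1},\qquad T'_{l-1}(x,\cdot)+T'_l(h,\cdot)=s_lB_1(h,\cdot).
\end{equation}
Evaluating at $h$ gives $c_l=s_lg_0+c'_{l-1}$ and $0\le c'_l\le s_lg_1$. In particular, $c_k\ge s_kg_0>0$. Set
$$
\Phi_1(w,z):=s_k\,B_0\Big(w+\frac{s_{k+1}}{s_k}\,zh\Big),\qquad\Gamma_0:=g_0\Big(\frac{s_{k+1}^2}{s_k}-s_{k+2}\Big).
$$
The form $\Phi_1$ is hyperbolic, and for every $\Theta\in\RR$ we have
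\begin{equation}\label{eq_split}
\Psi_{\Gamma_0+\Theta}(w,z)\;=\;\Phi_1(w,z)+T'_{k-1}(w)+2z\,T'_k(h,w)+z^2(c'_{k+1}+\Theta).
\end{equation}

\smallskip
\emph{Step 1. There is a number $\Theta$ such that $\Psi_{\Gamma_0+\Theta}$ is hyperbolic and}
\begin{equation}\label{eq_Theta}
\Theta\;\ge\;\frac{c'_{k+1}}{k+1}+\frac{(c'_k)^2}{\nu\,c'_{k-1}+s_kg_0}.
\end{equation}

If $g_1=0$, then $g_j=0$ and $B_j=0$ for all $j\ge1$, and $\Theta=0$ works. So assume $g_1>0$.

Suppose that $k=0$. Then $T'_0=B_1$ and $c'_1=s_1g_1-\mu$. By (C1),
$$
B_0\big(w+zs_1h+z(d_0h-x)\big)\;=\;\Phi_1(w,z)+2zB_1(h,w)+z^2(2s_1g_1+d_0g_1-\mu).
$$
This form is hyperbolic, and it equals \eqref{eq_split} for $\Theta=s_1g_1+d_0g_1$. Since $s_1g_1\ge c'_1$ and $d_0g_1\ge g_1^2/g_0$, we get \eqref{eq_Theta}.

Suppose that $k\ge1$. Apply the induction hypothesis to the shorter chain and the index $k-1$; the value of $\nu$ is unchanged. It shows that
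$$
\Phi_2(w,z):=T'_{k-1}(w)+2z\,T'_k(h,w)+z^2(c'_{k+1}+\Gamma'),\qquad\Gamma':=\frac{c'_{k+1}}k+\frac{(c'_k)^2}{\nu\,c'_{k-1}},
$$
is hyperbolic. We apply Lemma \ref{lem_glue} with $v_1=(d_0h-x,0)$ and $v_2=(x,1)$. By (C1) and \eqref{eq_primed},
$$
L_1(w,z)=s_kB_1(h,w)+s_{k+1}g_1z,\qquad L_2(w,z)=L_1(w,z)+\Gamma'z.
$$
Both functionals take the value $s_kg_1>0$ at $(h,0)$. Moreover,
$$
A_1=s_k(d_0g_1-\mu)=s_k\big((d_0-d_1)g_1+g_2\big)\ge0,\qquad A_2=s_k\mu+s_{k+1}g_1+\Gamma'\ge0,
$$
and $A_1+A_2=M+\Gamma'$, where $M:=s_{k+1}g_1+d_0s_kg_1>0$. Hence \eqref{eq_split} is hyperbolic for
$$
\Theta\;=\;\Gamma'-\frac{(\Gamma')^2}{M+\Gamma'}\;=\;\frac{\Gamma'M}{\Gamma'+M}.
$$
To estimate this number, let $\pi(a,b):=\min_{\theta\in\RR}\big(a\theta^2+b(1-\theta)^2\big)$ for $a,b\ge0$. This function is nondecreasing and superadditive, and it equals $ab/(a+b)$ when $a+b>0$. The inequalities $c'_l\le s_lg_1$ and $g_1\le d_0g_0$ give $M\ge c'_{k+1}+(c'_k)^2/(s_kg_0)$. Therefore
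$$
\Theta=\pi(\Gamma',M)\;\ge\;\pi\Big(\frac{c'_{k+1}}k,\;c'_{k+1}\Big)+\pi\Big(\frac{(c'_k)^2}{\nu\,c'_{k-1}},\;\frac{(c'_k)^2}{s_kg_0}\Big),
$$
which is \eqref{eq_Theta}.

\smallskip
\emph{Step 2. We have $\Gamma_0+\Theta\ge\Gamma$.}

If $\nu=1$, then $\Gamma=\Gamma_0=0\le\Theta$. Let $\nu\ge2$. Newton's inequality \cite[Theorem 51]{HLP} for the $r$ numbers $d_1,\ldots,d_r$ reads
$$
\frac{k+2}{k+1}\,s_ks_{k+2}\;\le\;\frac{\nu-2}{\nu-1}\,s_{k+1}^2;
$$
both sides vanish if $\nu=2$. Equivalently,
$$
\Gamma_0\;\ge\;\frac{s_{k+2}g_0}{k+1}+\frac{(s_{k+1}g_0)^2}{(\nu-1)s_kg_0}.
$$
We add \eqref{eq_Theta} and use the Cauchy--Schwarz inequality $\frac{u^2}a+\frac{v^2}b\ge\frac{(u+v)^2}{a+b}$ to obtain
$$
\Gamma_0+\Theta\;\ge\;\frac{s_{k+2}g_0+c'_{k+1}}{k+1}+\frac{(s_{k+1}g_0+c'_k)^2}{\nu\,(s_kg_0+c'_{k-1})}\;=\;\Gamma.
$$
Thus $\Psi_\Gamma\le\Psi_{\Gamma_0+\Theta}$, and so $\Psi_\Gamma$ is hyperbolic.
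\end{proof}

\section{The Lorentzian property and Newton inequalities}\label{sect_Lor}

In this section, we apply Proposition \ref{prop_chain} once for each ideal and then deduce Theorems \ref{thmA} and \ref{thmB}. For $\alpha\le\rr$ and $y\in\RR^m$, we write
\begin{gather*}
\nu_i:=r_i+1-\alpha_i,\qquad\ell_\alpha(y):=\sum_{i=1}^mQ_{\alpha+\ee_i}\,y_i,\\
S_\alpha(y):=\sum_{i,j=1}^mQ_{\alpha+\ee_i+\ee_j}\,y_iy_j+\sum_{i=1}^m\frac{Q_{\alpha+2\ee_i}}{\alpha_i+1}\,y_i^2.
\end{gather*}

\begin{theorem}[Main inequality]\label{thm_main}
Assume Setup \ref{setup}. For all $\alpha\le\rr$ and $y\in\RR^m$, we have
\begin{equation}\label{eq_main}
Q_\alpha\,S_\alpha(y)\;+\;\sum_{i=1}^m\frac{(Q_{\alpha+\ee_i}\,y_i)^2}{\nu_i}\;\le\;\ell_\alpha(y)^2.
\end{equation}
\end{theorem}

The inequality supplied by \cite[Theorem B]{CR} is obtained from \eqref{eq_main} by deleting both sums of squares, the displayed one and the one in $S_\alpha$.

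\begin{proof}
Fix $\alpha$. For $0\le i\le m$ and $\beta=(\beta_{i+1},\ldots,\beta_m)$ with $0\le\beta_l\le r_l+1$, define a linear functional $\lambda=\lambda_{i,\beta}$ on $\RR[X_1,\ldots,X_m,z_1,\ldots,z_i]$ by
$$
\lambda\big(G(X)\,z_1^{\gamma_1}\cdots z_i^{\gamma_i}\big)\;:=\;\Big\langle G\,\prod_{l\le i}C_{l,\alpha_l+\gamma_l}\prod_{l>i}p_{l,\beta_l}\Big\rangle .
$$
By Proposition \ref{prop_polar}(i), the numbers $\lambda(1),\lambda(X_1),\ldots,\lambda(X_m)$ are nonnegative, and $\lambda(1)$ is at least a positive multiple of $\langle\prod_{l>i}p_{l,\beta_l}\rangle$. By Proposition \ref{prop_polar}(ii), it follows that $\lambda=0$ if $\lambda(1)=0$, and also if some $\beta_l=r_l+1$. For $l\le i$, set
$$
\Gamma_l(\lambda)\;:=\;\frac{\lambda(z_l^2)}{\alpha_l+1}+\frac{\lambda(z_l)^2}{\nu_l\,\lambda(1)},
$$
with $\Gamma_l(0):=0$. Let $W_i$ be the span of $1,X_1,\ldots,X_m,z_1,\ldots,z_i$. For $w\in W_i$, let $w_l$ denote the coefficient of $z_l$. We claim that
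$$
\Phi_{i,\beta}(w)\;:=\;\lambda(w^2)+\sum_{l\le i}\Gamma_l(\lambda)\,w_l^2
$$
is a hyperbolic form on $W_i$.

For $i=0$ this is Proposition \ref{prop_polar}(iii). Let $i\ge1$, and assume the claim for $i-1$. For $0\le j\le r_i+1$, put $\lambda_j=\lambda_{i-1,(j,\beta)}$ and $B_j=\Phi_{i-1,(j,\beta)}$. Take $h=1$ and $x=X_i$ in $W_{i-1}$. These vectors involve no $z_l$, so
$$
B_j(h,w)=\lambda_j(w)\qquad\text{and}\qquad B_j(x,w)=\lambda_j(X_iw).
$$
Since $p_{i,j+1}=(d_{i,j}-X_i)p_{i,j}$, condition (C1) holds. Condition (C2) and the vanishing of $B_{r_i+1}$ follow from the properties of the functionals noted above. Hence the $B_j$ form a chain of type $(d_{i,0},\ldots,d_{i,r_i})$.

Let $k=\alpha_i$ and $\kappa_{s,j}=\sigma_{k+s-j}(d_{i,j+1},\ldots,d_{i,r_i})$. For every polynomial $F$ not involving $z_i$, we have
\begin{equation}\label{eq_lambda}
\lambda(Fz_i^s)\;=\;\sum_{j=0}^{r_i}\kappa_{s,j}\,\lambda_j(F).
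\end{equation}
If $g_0=0$, then all $g_j$ and all $\lambda_j$ vanish, and $\Phi_{i,\beta}=0$. Otherwise Proposition \ref{prop_chain} applies. By \eqref{eq_lambda}, the hyperbolic form that it produces on $W_i=W_{i-1}\oplus\RR z_i$ is
$$
\Psi_\Gamma(w)\;=\;\lambda(w^2)+\Gamma_i(\lambda)\,w_i^2+\sum_{l<i}\Big(\sum_j\kappa_{0,j}\,\Gamma_l(\lambda_j)\Big)w_l^2.
$$
By \eqref{eq_lambda} with $s=0$ and the Cauchy--Schwarz inequality, $\sum_j\kappa_{0,j}\Gamma_l(\lambda_j)\ge\Gamma_l(\lambda)$ for $l<i$. Thus $\Phi_{i,\beta}\le\Psi_\Gamma$, which proves the claim.

Finally, let $\Phi$ be the form obtained for $i=m$, and let $w=\sum_ly_lz_l$. By Corollary \ref{cor_Q}, we have $\lambda(z^\gamma)=Q_{\alpha+\gamma}$ and $\Phi(1)=Q_\alpha>0$. Hence \ref{ch_hyp} gives $\Phi(1)\Phi(w)\le\Phi(1,w)^2$, which is \eqref{eq_main}.
\end{proof}

\begin{theorem}\label{thm_Lor}
Assume Setup \ref{setup}. Then $\widehat Q:=\sum_\alpha Q_\alpha\,t_0^{\delta-|\alpha|}\ttt^\alpha$ is Lorentzian for all $\delta\ge\sum_i(r_i+1)$. If all $r_i\ge2$, this bound is the best possible in terms of $r_1,\ldots,r_m$.
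\end{theorem}

\begin{proof}
By Corollary \ref{cor_Q}, the coefficients of $\widehat Q$ are nonnegative and its support is M-convex. A nonzero derivative of order $\delta-2$ has the form $\partial_{t_0}^{\rho-2}\partial_\ttt^\alpha\widehat Q$, with $\alpha\le\rr$ and $\rho=\delta-|\alpha|\ge2$. In the variables $y_i=(\alpha_i+1)t_i$, it equals $\frac12(\rho-2)!\,\alpha!$ times
$$
\rho(\rho-1)\,Q_\alpha t_0^2+2(\rho-1)\,t_0\,\ell_\alpha(y)+S_\alpha(y).
$$
Completing the square in $t_0$, we see that this form is hyperbolic if and only if
\begin{equation}\label{eq_crit}
Q_\alpha S_\alpha(y)\;\le\;\Big(1-\frac1\rho\Big)\,\ell_\alpha(y)^2\qquad\text{for all }y\in\RR^m.
\end{equation}
Since $\sum_i\nu_i\le\rho$, the Cauchy--Schwarz inequality gives
$$
\frac{\ell_\alpha(y)^2}\rho\;\le\;\sum_i\frac{(Q_{\alpha+\ee_i}y_i)^2}{\nu_i}.
$$
So \eqref{eq_crit} follows from Theorem \ref{thm_main}. The bound is optimal by Example \ref{ex_linear}.
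\end{proof}

\begin{theorem}\label{thm_Newton}
Conditions {\rm(a)} and {\rm(b)} of Theorem \ref{thmB} are equivalent.
\end{theorem}

\begin{proof}
The weights do not change the support, so only the quadratic derivatives of the normalization matter. Those that can be nonzero are indexed by $\alpha\le\rr$. Put $y_i=t_i\,w_i(\alpha_i+1)/w_i(\alpha_i)$ if $\alpha_i<r_i$, and $y_i=0$ otherwise. Up to a positive factor, the derivative indexed by $\alpha$ is
\begin{equation}\label{eq_weighted}
Q_\alpha t_0^2+2t_0\,\ell_\alpha(y)+\sum_{i\ne j}Q_{\alpha+\ee_i+\ee_j}\,y_iy_j+\sum_{i\,:\,\alpha_i+2\le r_i}\theta_i\,Q_{\alpha+2\ee_i}\,y_i^2,
\end{equation}
where $\theta_i=w_i(\alpha_i)w_i(\alpha_i+2)/w_i(\alpha_i+1)^2$. Condition (b) says that
$$
\theta_i\;\le\;\frac{\alpha_i+2}{\alpha_i+1}\cdot\frac{\nu_i}{\nu_i-1}\qquad\text{whenever }\alpha_i+2\le r_i.
$$

Assume (b), and let $q_i=\frac{\alpha_i+2}{\alpha_i+1}Q_{\alpha+2\ee_i}$ be the coefficient of $y_i^2$ in $S_\alpha$. Taking $y=\ee_i$ in \eqref{eq_main} gives $Q_\alpha q_i\le(1-1/\nu_i)\,Q_{\alpha+\ee_i}^2$. Hence, for $\alpha_i+2\le r_i$,
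$$
\theta_i\,Q_{\alpha+2\ee_i}\;\le\;q_i+\frac{q_i}{\nu_i-1}\;\le\;q_i+\frac{Q_{\alpha+\ee_i}^2}{\nu_i\,Q_\alpha}.
$$
By \eqref{eq_main}, the form \eqref{eq_weighted} is then at most $(Q_\alpha t_0+\ell_\alpha(y))^2/Q_\alpha$, so it is hyperbolic. This proves (a).

Conversely, assume (a). Restricting \eqref{eq_weighted} to the variables $t_0$ and $y_i$ gives $\theta_iQ_\alpha Q_{\alpha+2\ee_i}\le Q_{\alpha+\ee_i}^2$. For the ideals of Example \ref{ex_linear} and $\alpha=k\ee_i$, this is condition (b).
\end{proof}

\section{Log-concavity of the function $1-\zeta$}\label{sect_function}

In this section, we prove Theorem \ref{thmC} by writing $1-\zeta$ as a Laplace transform. For $m=1$, a different integral formula is due to Aluffi \cite{Alu21}. We use Pr\'ekopa's theorem \cite{Pre}, which states that the marginals of a log-concave function are log-concave. The idea of applying it after an exponential substitution is familiar from convex geometry (see \cite{CFM}).

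\begin{theorem}\label{thm_function}
Assume Setup \ref{setup} and let $a_i=d_{i,r_i}$. Then the function
$$
u\;\longmapsto\;1-\zeta_{I_1,\ldots,I_m}\Big(\frac{e^{u_1}-1}{a_1},\ldots,\frac{e^{u_m}-1}{a_m}\Big)
$$
is positive and log-concave on $\RR^m_{\ge0}$. If all the $I_i$ are principal, it equals $e^{-u_1-\cdots-u_m}$.
\end{theorem}

\begin{proof}
Let $d=\max_{i,j}d_{i,j}$. The classes $K_i=dH-E_i$ on $\BB^N$ are globally generated, so the numbers $b_\beta:=\langle\prod_i(d-X_i)^{\beta_i}\rangle$ are nonnegative. Both $E_i$ and $a_iH-E_i$ are classes of effective divisors, and therefore
$$
(d-a_i)\,b_\beta\;\le\;b_{\beta+\ee_i}\;\le\;d\,b_\beta .
$$
In particular $b_\beta\le d^{|\beta|}$, and $G(x):=\sum_\beta b_\beta x^\beta/\beta!$ is an entire function. On $\RR^m_{\ge0}$ it satisfies $G\ge1$ and $(d-a_i)G\le\partial_iG\le dG$. It is the pointwise limit, as $N\to\infty$, of
$$
\int_{\BB^N}\Big(H+\frac1N\sum_ix_iK_i\Big)^N\;=\;\sum_{|\beta|\le N}\frac{N!}{(N-|\beta|)!\,N^{|\beta|}}\;b_\beta\,\frac{x^\beta}{\beta!},
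$$
and these polynomials are log-concave on $\RR^m_{\ge0}$ by \ref{ch_Lor}. Hence $V(x):=d\sum_ix_i-\log G(x)$ is smooth and convex on $\RR^m_{\ge0}$, and $0\le\partial_iV\le a_i$.

Writing $1+X_it_i=(1+dt_i)-(d-X_i)t_i$ in \eqref{eq_zeta}, we get
$$
1-\zeta_{I_1,\ldots,I_m}(\ttt)\;=\;\sum_\beta b_\beta\prod_i\frac{t_i^{\beta_i}}{(1+dt_i)^{\beta_i+1}}.
$$
The right side converges locally uniformly on the domain where all $\operatorname{Re}t_i>-1/(2d)$, so it represents the rational function $1-\zeta_{I_1,\ldots,I_m}$ there. For $\ttt\in\RR^m_{\ge0}$, termwise integration gives
$$
1-\zeta_{I_1,\ldots,I_m}(\ttt)\;=\;\int_{\RR^m_{>0}}\exp\Big(-V(t_1x_1,\ldots,t_mx_m)-\sum_ix_i\Big)\,dx\;>\;0.
$$
Substitute $t_i=(e^{u_i}-1)/a_i$ and $x_i=e^{y_i}$. The integral becomes
$$
\int_{\RR^m}\exp\Big(\sum_iy_i-\Lambda(e^{u+y},e^y)\Big)\,dy,
$$
where the exponentials inside $\Lambda$ are taken componentwise and
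$$
\Lambda(p,q):=V\Big(\frac{p_1-q_1}{a_1},\ldots,\frac{p_m-q_m}{a_m}\Big)+\sum_iq_i.
$$
The function $\Lambda$ is convex on $\{p\ge q\}$, and its partial derivatives $\partial_iV/a_i$ and $1-\partial_iV/a_i$ are nonnegative. By the chain rule, $\Lambda(e^{u+y},e^y)$ has positive semidefinite Hessian on $\RR^m_{\ge0}\times\RR^m$. So the integrand is log-concave in $(u,y)$, and Pr\'ekopa's theorem applies.

If the ideals are principal, then $E_i=a_iH$ and $1-\zeta_{I_1,\ldots,I_m}=\prod_i(1+a_it_i)^{-1}$.
\end{proof}

\section{Examples}\label{sect_examples}

We end with two examples. The first one completes the proofs of Theorems \ref{thm_Lor} and \ref{thm_Newton}.

\begin{example}\label{ex_linear}
Let each $I_i$ be generated by $r_i+1$ variables, with disjoint sets of variables for distinct $i$. For $\beta\le\rr$, the variety $Y$ in the proof of Proposition \ref{prop_polar} is the strict transform of a linear space, so $\langle p_\beta\rangle=1$. Corollary \ref{cor_Q} gives
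$$
Q_\alpha\;=\;\prod_{i=1}^m\;\sum_{j=0}^{\alpha_i}\binom{r_i-j}{\alpha_i-j}\;=\;\prod_{i=1}^m\binom{r_i+1}{\alpha_i}\qquad(\alpha\le\rr).
$$
Consequently, \eqref{eq_main} is an equality for all $y$ whenever $\alpha_i+2\le r_i$ for all $i$.

Suppose that all $r_i\ge2$, and let $\delta_0=\sum_i(r_i+1)$. For $\alpha=0$ and $y=\mathbf1$, we have $\ell_\alpha(y)=\delta_0$ and $S_\alpha(y)=\delta_0(\delta_0-1)$. So \eqref{eq_crit}, with $\rho=\delta$, forces $\delta\ge\delta_0$. For instance, $I=(x_0,x_1,x_2)$ gives $Q=1+3t+3t^2$. Here $t_0^3+3t_0^2t+3t_0t^2$ is Lorentzian, while $t_0^2+3t_0t+3t^2$ is not.
\end{example}

The second example shows that the denominator in Theorem \ref{thmA} cannot be replaced by the reduced one.

\begin{example}\label{ex_lowest}
For an ideal $J$ generated in a single degree $d$, put $b_j=\langle(d-X)^j\rangle$, so that $1-\zeta_J=\sum_jb_jt^j/(1+dt)^{j+1}$. Multiplying $J$ by a form of degree $a$ adds $a$ to both $d$ and $X$, so it does not change the $b_j$. If $y$ is a new variable, then
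$$
\zeta_{(y^a)+J}\;=\;\frac{at}{1+at}\,\zeta_J
$$
by Aluffi's product formula $\zeta_{J'+J''}=\zeta_{J'}\zeta_{J''}$ for ideals in disjoint sets of variables \cite{Alu17}. For $a=d$, this operation replaces $(1,b_1,b_2,\ldots)$ with $(1,d,db_1,db_2,\ldots)$. It follows that the monomial ideal
$$
J\;=\;z_1^{56}\Big(y_1^{448},\;z_2^{7}\big(y_2^{441},\;z_3^{9}(y_3^{432},\,y_4^{432})\big)\Big),
$$
which is generated in degree $d=504$, has $(b_0,b_1,b_2,b_3)=(1,\frac89d,\frac79d^2,\frac69d^3)$ and $b_j=0$ for $j\ge4$. With $T=dt$ and $p=T/(1+T)$, we obtain
$$
\zeta_J\;=\;\tfrac19\,(p+p^2+p^3+6p^4)\;=\;\tfrac19\,p\,(1+2p)(1-p+3p^2).
$$
Let $I=(y_0^{3d})+J$. Then $\zeta_I=\frac{3p}{1+2p}\,\zeta_J=\frac13p^2(1-p+3p^2)$. In lowest terms,
$$
1-\zeta_I\;=\;\frac{1+4T+\frac{17}3T^2+\frac{11}3T^3}{(1+T)^4}.
$$
Dividing the coefficients of this numerator by $\binom4k$ gives $1,1,\frac{17}{18},\frac{11}{12}$, and $(\frac{17}{18})^2<\frac{11}{12}$. So its homogenization in degree $4$ is not Lorentzian.
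\end{example}

\end{document}
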